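# Process verification by randomized benchmarking at minimal entangling cost

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how many entangling resources an exact randomized benchmarking twirl requires. For two qubits coupled by cross resonance, we find the minimum mean entangling time over all unitary 2-designs. It is attained with one calibrated pulse used at most twice, and it lowers the standard cost of 1.5 CNOT equivalents to 1.318 when pulse overhead is negligible. For $n$ qubits, we reproduce the Clifford twirl exactly with Clifford circuits of $O(n)$ gates and depth $O(\log n)$, without ancillas. Both scalings are optimal. The circuits can be sampled with zero error in expected polynomial time, and the sampler extends to exact unitary designs of every order.

---

A gate benchmark is only as good as the auxiliary operations it relies on. Process tomography inherits the errors of state preparation and measurement (SPAM). Randomized benchmarking (RB) separates these from the gate error by measuring a decay rate [1], and its interleaved form targets a chosen gate [2]. The price is a random unitary at every step, drawn from a unitary 2-design [3]. The errors of these unitaries shorten the usable sequences and widen the systematic uncertainty of the interleaved estimate [2,4].

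Córcoles *et al.* [5] carried out the complete protocol on two superconducting qubits, with a decomposition of the Clifford group that uses 1.5 CNOT gates on average. Bravyi, Latone and Maslov later minimized this count over Clifford 2-designs on up to four qubits [6]. On $n$ qubits, a uniformly random Clifford needs $\Theta(n^2/\log n)$ gates [7], so scalable protocols usually give up the exact global twirl [8,9].

Two constructions retain that twirl more cheaply. Cleve *et al.* [10] use ancillas and $O(n\log^2 n\log\log n)$ Clifford gates. They save one logarithm with non-Clifford gates or, for infinitely many $n$, under the extended Riemann hypothesis. Du, Cheng and Ma [11] obtain ancilla-free exact $t$-designs of depth $O(t\log t\,\log(nt))$. Their circuits are not Clifford, so stabilizer methods cannot predict the ideal outcome of a sequence. Their distribution also takes exponential time to sample, and they ask whether this can be avoided.

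In this Letter, we solve the two-qubit cost problem exactly and construct an $n$-qubit twirl that is optimal in scaling, Clifford, and efficiently sampled (Table I). The results are theoretical, and the proofs are in the supplementary material.

| Exact 2-design | Gates | Depth | Ancillas | Clifford | Sampling time |
|---|---|---|---|---|---|
| Uniform Clifford [7] | $\Theta(n^2/\log n)$ | $\Omega(n/\log n)$ | none | yes | polynomial |
| Ref. [10] | $O(n\log^2n\log\log n)$ | $O(\log^2 n)$ | $\tilde O(n)$ | yes | polynomial |
| Ref. [11] | $O(n)$ | $O(\log n)$ | none | no | exponential |
| Theorem 2 | $O(n)$ | $O(\log n)$ | none | yes | polynomial |

*Table I. Costs with all-to-all connectivity. Sampling times are expected values. The gate count for Ref. [11] is inferred from its construction.*

Let $\mathcal R_U$ be the Pauli transfer matrix of $U$. For an ensemble $\nu$, write
$$M_t(\nu)=\mathbb E_{U\sim\nu}\,\mathcal R_U^{\otimes t}.$$
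Let $\mathcal C$ and $\mathcal U$ denote the Clifford and unitary groups with their uniform measures. An ensemble is an exact $t$-design if $M_t(\nu)=M_t(\mathcal U)$. The Clifford group is an exact 3-design [12].

We begin with two qubits. An echoed cross-resonance pulse implements $ZX_\phi=e^{-i\phi ZX/2}$. We model its duration as
$$\tau(\phi)=\tau_0+|\phi|/\Omega,$$
where $\Omega>0$ is the rotation rate and $\tau_0\ge0$ is a fixed overhead. As in a CNOT count, single-qubit gates between pulses are free.

**Theorem 1.** *Any exact two-qubit 2-design built from these operations uses at least $3/2$ pulses on average. The minimum of the mean entangling time over all such designs is*
$$T_{\min}=\frac32\,\min_{0<\theta\le\pi/2}\frac{\tau(\theta)}{\sin^2\theta}.\tag{1}$$
*Let $\theta$ be the minimizing angle and $\sigma=\sin^2\theta$. An optimal design applies $I$, $e^{-i\theta XX/2}$ or $e^{-i\theta(XX+YY)/2}$ with respective probabilities*
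$$p_0=1-\frac{3}{2\sigma}+\frac{3}{5\sigma^2},\qquad p_1=\frac{3}{2\sigma}-\frac{6}{5\sigma^2},\qquad p_2=\frac{3}{5\sigma^2},\tag{2}$$
*between two layers of independent, uniformly random single-qubit Cliffords.*

The three classes use zero, one and two copies of the same pulse $ZX_\theta$. The Clifford decomposition of Ref. [5] costs $\frac32\tau(\pi/2)$, which is always strictly larger than $T_{\min}$.

For $\tau_0=0$, the optimum is $\theta\approx66.8^\circ$ and $T_{\min}\approx1.318\,\tau(\pi/2)$, a saving of 12%. The gate of Ref. [5] corresponds to $\tau_0=64$ ns and $\tau(\pi/2)=420$ ns. For those values the model gives $\theta\approx72^\circ$ and 578 ns in place of 630 ns.

Second moments of locally randomized gates have been expressed through local invariants before [13], and fractional pulses are known to help in gate synthesis [14]. Theorem 1 adds the exact optimum over all designs.

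For many qubits, we stay within the Clifford group so that sequences remain classically tractable. All circuits below consist of one- and two-qubit gates, with all-to-all connectivity and no ancillas.

**Theorem 2.** *For all $n\ge2$ and $t\ge1$, there is an ensemble $\nu$ of Clifford circuits with $M_t(\nu)=M_t(\mathcal C)$. Every circuit has $O(tn)$ gates and depth $O(t\log n)$. The ensemble can be sampled exactly from fair random bits in expected time $\mathrm{poly}(n,t)$.*

Taking $t=2$ or $3$ gives exact designs of linear size and logarithmic depth. To see that both are optimal, note that any 2-design satisfies
$$\mathbb E\,(\mathcal R_U)_{QP}^2=\frac1{4^n-1}\tag{3}$$
for all nonidentity Paulis $P,Q$. Take $P=Z_j$. Choosing $Q$ of full weight shows that some circuit has depth at least $\log_2n$. Summing over the three $Q$ supported on qubit $j$ shows that this qubit meets no two-qubit gate with probability at most $1/5$. The mean number of two-qubit gates is therefore at least $2n/5$.

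Higher-order RB requires designs beyond the Clifford group [15]. These can be sampled efficiently too.

**Theorem 3.** *For all $n$ and $t$, there is an exact unitary $t$-design of circuits with $O(n^2t^2)$ gates that can be sampled exactly in expected time $\mathrm{poly}(n,t)$. For $t\le\sqrt n/5$, the circuits can be taken to have $O(tn)$ gates and depth $O(t\log n)$.*

For $t\le\sqrt n/5$, this answers the sampling question of Ref. [11] in the expected-time sense, while also removing a factor $\log t$ from its depth.

Our construction alternates random Cliffords that are diagonal in the $Z$ and $X$ bases. We show that one round of linear size already matches the Clifford moments up to $2^{-\Omega(n)}$. After $O(t)$ rounds, a slight reweighting removes the remaining error. The weights are expensive to compute, but they are so close to one that a rejection sampler almost never needs them.

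Several of these ingredients come from earlier work. Alternating diagonal unitaries were studied by Nakata *et al.* [16], and code-based small-bias and hashing constructions are classical [17]. Du *et al.* [11] already combine Spielman's codes [18], borrowed workspace and reweighting. Postponing an expensive test to a rare branch is a known device in exact sampling [19]. The passage from Clifford to Haar moments follows Haferkamp *et al.* [20].

We now turn to the benchmark itself. Assume, as in the standard analysis, that each random element is followed by the same error channel, with transfer matrix $\Lambda$. Put $d=2^n$ and
$$\alpha(\Lambda)=\frac{\operatorname{tr}\Lambda-1}{d^2-1}.$$
In a self-inverting sequence of length $i$, averaging over the last random element turns $\Lambda$ into a depolarizing channel, which commutes with the other elements. Repeating this step gives $F(i)=A\alpha^i+B$ for any exact 2-design, whether or not it is a group. Theorem 1 can thus be used directly in the protocol of Ref. [5]. The final inverse takes at most three CNOT gates.

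For large $n$, the inverse could cost more than the rest of the sequence. We omit it by using the readout of binary RB [9]. Choose a random nonidentity Pauli $P$, prepare a product $+1$ eigenstate of it, and apply $U=U_i\cdots U_1$. Compute $UPU^\dagger=\pm Q$ classically, measure $Q$, and multiply the result by the sign.

Let $\rho_P$ and $O_Q$ be the state and observable actually realized, including SPAM errors. The mean signal is
$$F(i)=\frac1{d^2-1}\sum_{P,Q\ne I}\mathbb E\Big[(\mathcal R_U)_{QP}\,\big\langle O_Q,\ \Lambda\mathcal R_{U_i}\cdots\Lambda\mathcal R_{U_1}\rho_P\big\rangle\Big].$$
This is a fixed matrix element of $(\mathbb E\,\mathcal R'\otimes\Lambda\mathcal R)^i$, where $\mathcal R'$ is the traceless block of $\mathcal R$. For a 2-design, Schur's lemma gives
$$\mathbb E\,\mathcal R'\otimes\mathcal R=|e\rangle\langle e|,\qquad |e\rangle=(d^2-1)^{-1/2}\sum_{P\ne I}|P\rangle|P\rangle.$$
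Since $\langle e|1\otimes\Lambda|e\rangle=\alpha(\Lambda)$, we obtain
$$F(i)=A\,\alpha(\Lambda)^{i-1},\tag{4}$$
with all SPAM errors contained in $A$.

Now interleave a Clifford $C$, implemented as $\mathcal R_C\Lambda_C$. The vector $|e\rangle$ is invariant under $\mathcal R'_C\otimes\mathcal R_C$, so the decay parameter becomes $\alpha(\Lambda_C\Lambda)$. Both parameters measured in Ref. [5] are therefore accessible on $n$ qubits with $O(in)$ randomizing gates per sequence. The squared signal involves only $M_4$, so Theorem 2 with $t=4$ also reproduces the sequence-to-sequence variance of the full Clifford group.

In conclusion, we have found the least entangling time of an exact two-qubit twirl under cross resonance, and an efficiently sampled $n$-qubit Clifford twirl of optimal size and depth up to constants. The first requires only one additional pulse calibration. The second is asymptotic: its constants come from good codes, and we claim no advantage at present device sizes. Its sampler is polynomial on average, but takes exponential time on an exponentially rare branch. Finding the best constant in the linear gate count remains open.

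---

# Supplementary material

## I. Decomposition of the optimal two-qubit design

We use the following known facts [21]. Up to single-qubit gates and a phase, every two-qubit unitary equals
$$V=e^{-i(\theta_1XX+\theta_2YY+\theta_3ZZ)/2},\qquad \pi/2\ge\theta_1\ge\theta_2\ge|\theta_3|.$$
Any other triple of angles representing it differs by permutations, sign changes and shifts by $\pi$. Any implementation by pulses $ZX_{\phi_j}$ and single-qubit gates obeys
$$\sum_j|\phi_j|\ge\theta_1+\theta_2+|\theta_3|.\tag{S1}$$

*Number of pulses.* We claim that the number of pulses is at least the number of nonzero $\theta_a$. Only the case of two pulses needs an argument.

Change local bases so that both pulses are $ZZ$ rotations. Write the intervening single-qubit gates in $Z$–$X$–$Z$ Euler form, and commute their $Z$ rotations to the outside. What remains is a product of rotations generated by $ZZ$, $XI$ and $IX$.

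On each eigenspace $XX=\pm1$, the operators $XI$ and $ZZ$ act as anticommuting Pauli matrices, while $IX=\pm XI$ and $YY=\mp ZZ$. An Euler decomposition in each eigenspace therefore writes the product as $e^{-i(aZZ+bYY)}$ between local $X$ rotations. Hence at most two angles are nonzero.

*Moment conditions.* Put $\sigma_a=\sin^2\theta_a$, and let
$$e_1=\sigma_1+\sigma_2+\sigma_3,\qquad e_2=\sigma_1\sigma_2+\sigma_1\sigma_3+\sigma_2\sigma_3.$$
Divide the nonidentity Paulis by their support into classes $1$, $2$ and $12$, of sizes 3, 3 and 9. For classes $K,K'$, define
$$w_{K',K}=\sum_{Q\in K',\,P\in K}(\mathcal R_U)_{QP}^2.$$
These numbers are unchanged by single-qubit gates before or after $U$.

The weight-one part of $V(XI)V^\dagger$ is $\cos\theta_2\cos\theta_3\,XI+\sin\theta_2\sin\theta_3\,IX$. Adding the analogous terms for $YI$ and $ZI$, and using the exchange symmetry of $V$, gives
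$$w_{1,1}=w_{2,2}=3-2e_1+e_2,\qquad w_{1,2}=w_{2,1}=e_2.$$
By Eq. (3), each of these has mean $3/5$ in a 2-design. Thus every 2-design satisfies
$$\mathbb E\,e_1=\tfrac32,\qquad \mathbb E\,e_2=\tfrac35.\tag{S2}$$

Conversely, (S2) suffices once independent random single-qubit Cliffords are added on both sides. Such a layer has $M_2$ equal to the projector onto the span of $|I\rangle|I\rangle$ and the three vectors $\sum_{P\in K}|P\rangle|P\rangle$. The full $M_2$ is then determined by the nine means $\mathbb E\,w_{K',K}$. Equation (S2) gives four of them their Haar values. The other five follow because $\mathcal R_U$ is orthogonal, so the rows and columns of $w$ sum to 3, 3 and 9.

*Proof of Theorem 1.* The number of pulses is at least $e_1$, whose mean is $3/2$. By (S1) and the bound on the number of pulses, the duration of a circuit is at least
$$\sum_{a:\,\theta_a\ne0}\tau(\theta_a)\ \ge\ e_1\min_{0<\theta\le\pi/2}\frac{\tau(\theta)}{\sin^2\theta}.$$
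Averaging gives the lower bound in Eq. (1).

The function being minimized diverges at $0$ and has positive derivative at $\pi/2$. Its minimizer is therefore interior and satisfies
$$\tan\theta=2(\theta+\Omega\tau_0)\ge2\theta.$$
Since $\tan\theta/\theta$ is increasing and $\tan1<2$, we have $\theta>1$. Hence $\tan\theta>2$ and $\sigma>4/5$, so $p_1>0$. Also $p_0>0$, because it is a quadratic in $1/\sigma$ with negative discriminant.

The probabilities (2) sum to one. They give $\mathbb E\,e_1=\sigma(p_1+2p_2)=3/2$ and $\mathbb E\,e_2=\sigma^2p_2=3/5$, so the ensemble is a 2-design. Its mean duration is $(p_1+2p_2)\tau(\theta)=T_{\min}$. ∎

## II. Random diagonal Cliffords of linear size

Label Paulis by $(x,z)\in\mathbb F_2^{2n}$. A diagonal Clifford acts on labels as $(x,z)\mapsto(x,z+Sx)$, where $S$ is a symmetric binary matrix. Its off-diagonal entries record CZ gates, and its diagonal entries record phase gates $\mathrm{diag}(1,i)$. In Secs. II–IV, $n$ exceeds a sufficiently large absolute constant.

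We use Spielman's codes in the following form [18]. There are constants $\kappa,\delta>0$ such that, for every $m$, one can construct in polynomial time a linear map $E:\mathbb F_2^m\to\mathbb F_2^L$ with these properties:

- The length satisfies $m\le L\le\kappa m$, and $Ex$ has weight at least $\delta L$ for all $x\ne0$.
- A circuit of at most $\kappa m$ XOR and copy gates computes $E$, with bounded fan-in and fan-out and depth $O(\log m)$.

Shorter inputs are padded with zeros.

**Lemma 1.** *There is an efficiently sampled diagonal Clifford, with $O(n)$ gates, depth $O(\log n)$ and no ancillas, whose matrix satisfies $|\mathbb E\,\chi(S)|\le\eta=2^{-\Omega(n)}$ for every nontrivial character $\chi$ of the additive group of symmetric matrices.*

*Proof.* Set $m=\lfloor n/(2\kappa+2)\rfloor$, and divide the qubits into $O(1)$ blocks of size at most $m$. Independently for each ordered pair of blocks $(a,b)$, including $a=b$, draw a uniform permutation $\pi$ of $\{1,\dots,L\}$ and uniform bits $\gamma_j$. Define the block $N_{ab}$ of an $n\times n$ matrix $N$ by
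$$x^TN_{ab}\,y=\sum_j\gamma_j\,(Ex)_j(Ey)_{\pi(j)}.$$
Apply $|u\rangle\mapsto(-1)^{u^TNu}|u\rangle$, followed by a phase gate on each qubit with probability $1/2$. Then $S=N+N^T+\mathrm{diag}(g)$, with $g$ uniform.

*Bias.* The linear map $(N,g)\mapsto S$ is onto. So $\chi(S)$ is a product of characters of $g$ and of the independent blocks $N_{ab}$, at least one of them nontrivial. A nontrivial character of $g$ has mean zero.

A nontrivial character of $N_{ab}$ has the form $(-1)^{\operatorname{tr}A^TN_{ab}}$ with $A\neq0$. Put $B=EAE^T$. Averaging over $\gamma$ shows that its mean is
$$\Pr_\pi\big[B_{j,\pi(j)}=0\text{ for all }j\big].\tag{S3}$$
The matrix $B$ is nonzero, and its rows and columns are codewords. It therefore has at least $\delta L$ nonzero rows, each with at least $\delta L$ ones.

Reveal $\pi$ on $\lceil\delta L/2\rceil$ of these rows, one at a time. Before each step, fewer than $\delta L/2$ columns have been used, so the step hits a one with conditional probability at least $\delta/2$. Thus (S3) is at most $\eta=e^{-\delta^2m/4}$.

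*Circuit.* Fix blocks $a,b$, holding $x,y$. At least $2\kappa m$ qubits lie outside them. Borrow two disjoint registers of $\kappa m$ such qubits, with arbitrary contents $w,w'$.

Assign one qubit of $w$ to each gate of the encoder. Add each gate's inputs to its qubit by CNOTs, in circuit order. This maps $w\mapsto Fw+Gx$, where $Gx$ lists all gate values on input $x$ and so includes $Ex$. Omitting the CNOTs controlled by $x$ gives $w\mapsto Fw$. The inverse of this second circuit, followed by the first, therefore implements
$$T_a:\ w\mapsto w+Gx.$$
Define $T_b:w'\mapsto w'+Gy$ in the same way. Both have size $O(n)$ and depth $O(\log n)$, and both only read the data blocks.

Let $q(w,w')=\sum_j\gamma_jw_jw'_{\pi(j)}$, where $j$ runs over the output positions of the encoder. One layer of CZ gates applies $(-1)^q$. Apply this layer four times, following it by $T_a$, $T_b$, $T_a$ and $T_b$ in turn. The borrowed registers are restored, and the accumulated exponent is
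$$q(w,w')+q(w+Gx,w')+q(w+Gx,w'+Gy)+q(w,w'+Gy)=x^TN_{ab}\,y.$$
This holds on every basis state, so it is an operator identity. Processing the $O(1)$ pairs of blocks in sequence completes the circuit. ∎

## III. Moments of one Clifford round

A round $\omega$ consists of a uniformly random Pauli and two independent samples from Lemma 1, one of them conjugated by Hadamard gates on all qubits.

**Lemma 2.** *For $s\le n/4$,*
$$\|M_s(\omega)-M_s(\mathcal C)\|\le4\cdot2^{-3n/8}+2\eta.$$

*Proof.* The random Pauli projects onto the span of the operators
$$P_{v_1}\otimes\cdots\otimes P_{v_{s-1}}\otimes(P_{v_1}\cdots P_{v_{s-1}}),\qquad v_j\in\mathbb F_2^{2n}.$$
These are orthogonal and have equal norms. A Clifford permutes them according to its action on labels, since every sign occurs twice.

This action preserves linear relations among the $v_j$, so we retain a maximal independent subtuple, of size $k<s$. The case $k=0$ is trivial. Otherwise, collect the $x$ and $z$ parts as the columns of $n\times k$ matrices $\xi$ and $\zeta$. By Witt's extension theorem, an orbit consists of all independent $k$-tuples with a given commutation matrix
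$$\xi^T\zeta+\zeta^T\xi=\Gamma.\tag{S4}$$
Fix one orbit. On functions on this orbit, $M_s(\mathcal C)$ acts as the projector $\Pi$ onto constants.

Let $\Pi_1$ and $\Pi_2$ be the averages over $\zeta\mapsto\zeta+S\xi$ and $\xi\mapsto\xi+S\zeta$, respectively, with $S$ a *uniform* symmetric matrix. Both are orthogonal projectors. The symmetric matrices form an abelian group, whose representations split into characters. Using the distribution of Lemma 1 therefore changes each average by at most $\eta$ in norm. It remains to bound $\|\Pi_1\Pi_2-\Pi\|$.

*Restriction to full rank.* Let $J_1$ and $J_2$ be multiplication by the indicators of $\operatorname{rank}\xi=k$ and $\operatorname{rank}\zeta=k$. Each $J_a$ commutes with $\Pi_a$.

Take a nonzero $c\in\mathbb F_2^k$. If $\zeta c\ne0$, then $(\xi+S\zeta)c$ is uniform. If $\zeta c=0$, it is nonzero by independence of the tuple. So in each orbit averaged by $\Pi_2$, the fraction of points with $\operatorname{rank}\xi<k$ is at most $2^{k-n}$. With the symmetric statement, this gives
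$$\|(1-J_1)\Pi_2\|\le2^{(k-n)/2},\qquad \|\Pi_1(1-J_2)\|\le2^{(k-n)/2}.$$
Writing $1-J_1J_2=(1-J_1)+J_1(1-J_2)$, we obtain
$$\|\Pi_1\Pi_2-\Pi_1J_1J_2\Pi_2\|\le2\cdot2^{(k-n)/2}.\tag{S5}$$

*The full-rank part.* Put $\ell=k(k-1)/2$. For $\xi$ of rank $k$, Eq. (S4) has $2^{nk-\ell}$ solutions $\zeta$, and they form a single orbit under $\zeta\mapsto\zeta+S\xi$. Both facts are immediate after changing basis so that the columns of $\xi$ are the first $k$ unit vectors.

Let $f_\xi$ be the normalized indicator of this solution set, and define $f'_\zeta$ symmetrically. These functions are orthonormal bases for the ranges of $\Pi_1J_1$ and $J_2\Pi_2$. Expanding the constraint (S4) in characters gives
$$\langle f_\xi,f'_\zeta\rangle=2^{\ell-nk}\,\mathbf 1[\text{(S4) holds}]=2^{-nk}\sum_A(-1)^{\sum_{a<b}A_{ab}\Gamma_{ab}}\,(-1)^{\sum_{a,b}A_{ab}\,\xi_a\cdot\zeta_b}.$$
Here $A$ runs over symmetric $k\times k$ binary matrices with zero diagonal, and $\xi_a,\zeta_b$ are columns.

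View each term as a matrix indexed by $(\xi,\zeta)$. The term $A=0$ has rank one. Every other $A$ has even rank $2j\geq2$, and the bilinear form in its exponent has rank $2jn$. On all $\xi,\zeta$, that term is a multiple of a Hadamard matrix tensored with an all-ones matrix, and has norm $2^{-jn}$. Restricting to full-rank $\xi,\zeta$ cannot increase the norm.

There are at most $2^{2jk}$ such matrices of rank $2j$, since each is a sum of $j$ matrices $uv^T+vu^T$. The terms with $A\ne0$ thus have total norm at most
$$\sum_{j\ge1}2^{j(2k-n)}\le2\cdot2^{2k-n}.$$

Together with (S5) and $k\le n/4$, this places $\Pi_1\Pi_2$ within $4\cdot2^{-3n/8}$ of a rank-one operator. Its second singular value is therefore at most that number. The constant function is a left and right singular vector with the largest singular value, 1. Hence the second singular value equals $\|\Pi_1\Pi_2-\Pi\|$. ∎

## IV. From Clifford moments to Haar moments

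Let $\omega'$ consist of two independent rounds $\omega$ separated by a phase layer. This layer applies $\mathrm{diag}(1,e^{2\pi ij/(s+1)})$ to each qubit, with independent uniform $j\in\{0,\dots,s\}$.

**Lemma 3.** *For $2\le s\le2\sqrt n/5$, we have $\|M_s(\omega')-M_s(\mathcal U)\|\le2^{-\Omega(n)}$.*

*Proof.* We use the following theorem of Gross, Nezami and Walter [22]. For $n\ge s-1$, the range of $M_s(\mathcal C)$ is spanned by at most $2^{s^2}$ operators $q_T^{\otimes n}$, where
$$q_T=2^{-s/2}\sum_{(x,y)\in T}|x\rangle\langle y|.$$
Each $T\subset\mathbb F_2^{2s}$ is a self-dual code in which the Hamming weights satisfy $|x|\equiv|y|\pmod4$. The graphs of permutations are among these codes, and their operators span the range of $M_s(\mathcal U)$.

The $q_T$ are Hilbert–Schmidt unit vectors. Distinct ones have overlap $|T\cap T'|/2^s\le1/2$. The Gram matrix of the $q_T^{\otimes n}$ therefore has eigenvalues at least $1-2^{s^2-n}\ge1/2$, so
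$$M_s(\mathcal C)\le2\sum_T|q_T^{\otimes n}\rangle\langle q_T^{\otimes n}|.\tag{S6}$$

On one qubit, the phase average is the projector $\Phi$ that keeps $|x\rangle\langle y|$ exactly when $|x|=|y|$. Thus $\langle q_T,\Phi q_T\rangle$ is the probability that $\Delta(u)=|x|-|y|$ vanishes for uniform $u=(x,y)\in T$. This probability is at most $7/8$ unless $T$ is the graph of a permutation. The bound is due to Ref. [20], and we include a short proof.

The nonzero words of minimal support span $T$. Suppose they all have weight two. Self-duality makes their supports disjoint, and the condition modulo 4 gives each one bit in $x$ and one in $y$. Then $T$ is the graph of a permutation.

Otherwise, take a minimal word $z$ of even weight $w\ge4$. By minimality and self-duality, the restriction of $u$ to the support of $z$ is uniform over even-weight strings. The difference $\Delta(u+z)-\Delta(u)$ is a sum of $w$ signs determined by those bits. It vanishes with probability at most $\binom w{w/2}/2^{w-1}\le3/4$. Since $u$ and $u+z$ are both uniform, $\Pr[\Delta\ne0]\ge1/8$.

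Now $B=\Phi^{\otimes n}-M_s(\mathcal U)$ is a projector that annihilates the permutation operators. By (S6),
$$\|M_s(\mathcal C)\Phi^{\otimes n}M_s(\mathcal C)-M_s(\mathcal U)\|\le\operatorname{tr}\big[BM_s(\mathcal C)\big]\le2^{s^2+1}(7/8)^n\le2^{1-0.03n}.$$
Replacing both factors $M_s(\mathcal C)$ by $M_s(\omega)$ adds $2^{-\Omega(n)}$, by Lemma 2. ∎

## V. Exact moments and exact sampling

Let $\mathcal G$ be $\mathcal C$ or $\mathcal U$, and put $D=4^{nt}$. Let $\mathcal F_t$ be the real space of functions on $\mathcal G$ spanned by the entries of $\mathcal R_U^{\otimes t}$. It contains the constants and has dimension at most $D^2$.

The next lemma is a version of the reweighting lemma of Ref. [11], proved here for both groups.

**Lemma 4.** *Let $\nu$ be an ensemble in $\mathcal G$ with $\lambda=\|M_{2t}(\nu)-M_{2t}(\mathcal G)\|\le1/(2D^4)$. There is a unique $h\in\mathcal F_t$ such that $\mathbb E_\nu[hf]=\mathbb E_{\mathcal G}f$ for all $f\in\mathcal F_t$. It satisfies $\|h-1\|_\infty\le2D^4\lambda$. In particular, $h\nu$ is a probability distribution with $M_t(h\nu)=M_t(\mathcal G)$.*

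*Proof.* Norms of functions refer to the uniform measure on $\mathcal G$. In a translation-invariant space of dimension $K$, the squares of an orthonormal basis sum to the constant $K$. Hence $\|f\|_\infty\le\sqrt K\|f\|_2$ in that space.

Right translation on $\mathcal F_{2t}$ contains only irreducible representations that occur in $\mathcal R^{\otimes2t}$. Its averages over $\nu$ and over $\mathcal G$ therefore differ by at most $\lambda$ in norm. Applying the difference to $g\in\mathcal F_{2t}$ and evaluating at the identity gives
$$|\mathbb E_\nu g-\mathbb E_{\mathcal G}g|\le D^2\lambda\|g\|_2.$$

For $f,f'\in\mathcal F_t$, the product lies in $\mathcal F_{2t}$ and satisfies $\|ff'\|_2\le D\|f\|_2\|f'\|_2$. So the operator $W$ on $\mathcal F_t$ defined by $\langle f,Wf'\rangle=\mathbb E_\nu[ff']$ obeys $\|W-1\|\le D^3\lambda\le1/2$.

The condition on $h$ reads $Wh=1$. It has a unique solution, with $\|h-1\|_2\le2D^3\lambda$ and hence $\|h-1\|_\infty\le2D^4\lambda\le1$. Taking $f=1$ gives the normalization. ∎

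**Lemma 5.** *Let $\mu$ be an ensemble in $\mathcal G$ of polynomial-size circuits with efficiently computable gate entries, sampled in expected time $\mathrm{poly}(n,t)$. Suppose that $M_{2t}(\mu)$ is rational and computable in time $D^{O(1)}$, and that*
$$\|M_{2t}(\mu)-M_{2t}(\mathcal G)\|\le2^{-\beta},\qquad\beta>0.$$
*Then, for some $r=O(1+nt/\beta)$, a distribution on products of $r$ circuits from $\mu$ has $t$-th moment exactly $M_t(\mathcal G)$ and can be sampled exactly in expected time $\mathrm{poly}(n,t,r)$.*

*Proof.* Let $\nu$ be the law of a product of $r$ independent samples. Invariance of the uniform measure gives
$$M_{2t}(\nu)-M_{2t}(\mathcal G)=\big[M_{2t}(\mu)-M_{2t}(\mathcal G)\big]^r,$$
so $\lambda\le2^{-\beta r}$.

*Cost of a weight.* The matrix $M_t(\mu)$ is a block of $M_{2t}(\mu)$. Since $\beta>0$, $M_t(\mathcal G)$ is the orthogonal projector onto the kernel of $M_t(\mu)-1$, and is therefore rational and computable.

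Write $h$ as a linear combination of the entries of $\mathcal R_U^{\otimes t}$. Its defining condition is a rational linear system of size $D^2$, with coefficients from $M_{2t}(\mu)^r$ and right-hand side $M_t(\mathcal G)$. Whenever Lemma 4 applies, all solutions give the same function $h$. Exact elimination, followed by multiplication of the gate matrices, evaluates $h(U)$ to $j$ bits in time $O((jrD)^b)$. Here $b\geq1$ is an integer constant independent of $r$.

Set $\varepsilon=D^{-b}$, and choose $r=O(1+nt/\beta)$ so that $2D^4\,2^{-\beta r}\le\varepsilon$. Then Lemma 4 applies, and $|h-1|\le\varepsilon$ everywhere.

*The sampler.* Repeat the following steps until a circuit is accepted.

1. Draw $U\sim\nu$ and an independent uniform $u\in[0,1]$, generating the bits of $u$ only as needed.
2. If $u<1-2\varepsilon$, accept $U$.
3. Otherwise, refine $u$ and $h(U)$ until the inequality $(1+\varepsilon)u<h(U)$ is decided. Accept if it holds.

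In step 2 the same inequality holds automatically, because $(1+\varepsilon)(1-2\varepsilon)\le1-\varepsilon$. Each trial thus accepts $U$ with probability exactly $h(U)/(1+\varepsilon)$. The output has law $h\nu$, and the mean number of trials is $1+\varepsilon$.

Step 3 is reached with probability $2\varepsilon$. Given this event, $u$ is uniform on an interval of length $2\varepsilon$. Accuracy finer than $\varepsilon2^{-j}$ is then needed with probability $O(2^{-j})$. The contribution of step 3 to the mean time of a trial is at most
$$2\varepsilon\sum_{j\ge0}O(2^{-j})\big[(j+\log_2\varepsilon^{-1})\,rD\big]^b=\mathrm{poly}(n,t,r),$$
since $\varepsilon D^b=1$. Steps 1 and 2 also take expected polynomial time. ∎

*Proof of Theorem 2.* If $t>n/8$, or if $n$ is below an absolute constant, use the uniform Clifford distribution. It can be sampled in expected polynomial time and compiled into $O(n^2)$ gates of depth $O(n)$ [7], which meets the claimed bounds.

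Otherwise, apply Lemma 5 with $\mu=\omega$. Lemma 2 with $s=2t$ gives $\beta=\Omega(n)$. Hence $r=O(t)$ rounds suffice, each of size $O(n)$ and depth $O(\log n)$.

It remains to check that the moments can be computed. In the basis of Sec. III, each diagonal Clifford acts through transition probabilities $\Pr[S\xi=\zeta]$, for $n\times(2t-1)$ matrices $\xi,\zeta$. Fourier inversion expresses each probability through at most $D$ character means $\mathbb E\,\chi(S)$. Each mean is zero or a product of probabilities (S3). Each of those is the permanent of an $L\times L$ zero-one matrix divided by $L!$, with $L\le n$. Inclusion–exclusion computes it in time $2^{O(n)}$. Thus $M_{2t}(\omega)$ is rational and computable in time $D^{O(1)}$. ∎

*Proof of Theorem 3.* For general $n,t$, let $\mu$ apply $e^{i\phi P/2}$, with $P$ a uniform nonidentity Pauli and $\phi$ a uniform angle. Haah, Liu and Tan [23] prove that, for all $n$ and $s$,
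$$\|M_s(\mu)-M_s(\mathcal U)\|\le1-\frac1{4s}.$$
Take $s=2t$. The entries of $\mathcal R^{\otimes s}$ are trigonometric polynomials of degree at most $s$ in $\phi$. We may therefore restrict $\phi$ to multiples of $2\pi/(s+1)$ without changing $M_s(\mu)$.

For each $P$, the average over $\phi$ is the orthogonal projector onto the kernel of the rotation's generator, which is an integer matrix in the Pauli basis. It is thus rational and computable in time $D^{O(1)}$. Lemma 5 applies with $\beta=\Omega(1/t)$, giving $O(nt^2)$ rotations of $O(n)$ gates each.

For $t\le\sqrt n/5$ and large $n$, take $\mu=\omega'$ with $s=2t$. Its moment $M_s(\omega)\Phi^{\otimes n}M_s(\omega)$ is rational and computable by the preceding arguments. Lemma 3 gives $\beta=\Omega(n)$, so Lemma 5 yields $O(tn)$ gates and depth $O(t\log n)$. The finitely many remaining pairs $(n,t)$ in this range are covered by the general construction. ∎
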